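\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\<{\langle}
\def\>{\rangle}
\def\d{\,{\rm d}}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\cP{\mathcal P}

\begin{document}

\title{Uniqueness for the spatially homogeneous Boltzmann equation\\ beyond the critical scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, uniqueness and H\"older stability for the non-cutoff homogeneous Boltzmann equation with $-3<\gamma<0$ and $-2<\gamma+2s\le0$. The initial datum is a measure of finite energy whose mass in small balls is small compared with its own Riesz potential. This covers the critical space $H^{-(\gamma+2s+3/2)}$ with no logarithmic correction, and also singularities that are supercritical by a power. For $\gamma\ge-2$ uniqueness holds among all weak solutions. For inverse power laws, six moments give a global solution. The main tool is a maximum principle for Gaussian averages of the solution, with a barrier built from the potential.
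\end{abstract}

\tableofcontents

\section{Introduction}

The spatially homogeneous Boltzmann equation in $\R^3$ is
\begin{equation}\label{B}
\partial_tf=Q(f,f),\qquad Q(g,f)(v)=\int_{\R^3}\int_{\Sp^2}|v-w|^\gamma b(\cos\theta)\big[g(w')f(v')-g(w)f(v)\big]\d\sigma\d w,
\end{equation}
where $v',w'=\frac{v+w}2\pm\frac{|v-w|}2\sigma$ and $\cos\theta=\sigma\cdot\frac{v-w}{|v-w|}$. The function $\beta(\theta)=\sin\theta\,b(\cos\theta)$ vanishes for $\theta>\pi/2$, and
\[
K_b\,\theta^{-1-2s}\le\beta(\theta)\le K_b^{-1}\theta^{-1-2s}\qquad(0<\theta\le\pi/2).
\]
We write $\nu=2s$ and $\kappa=-(\gamma+2s)$, and we always assume
\begin{equation}\label{A}
-3<\gamma<0,\qquad 0<s<1,\qquad 0\le\kappa<2.\tag{A}
\end{equation}
The very soft inverse power laws form the segment $\gamma+4s=1$, $0<\kappa<1$.

\subsection{Preliminaries and main results}

Unless stated otherwise, the constants $C,c$ and those in $\ls$, $\gs$, $\sim$ depend only on $\gamma,s,K_b$. We put $\<v\>=(1+|v|^2)^{1/2}$ and $\|f\|_{H^m_l}=\|\<v\>^lf\|_{H^m}$. The set $\cP_2$ of probability measures of finite energy carries the quadratic Wasserstein distance $W_2$. For $\phi\in C^2$ let
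\[
\cL\phi(v,w)=\lim_{\eps\to0}\int_{\theta>\eps}b\,[\phi(v')-\phi(v)]\d\sigma,\qquad
\cA\phi(v,w)=\tfrac12|v-w|^\gamma\big[\cL\phi(v,w)+\cL\phi(w,v)\big],
\]
with $\cA\phi(v,v)=0$. The azimuthal mean of $v'-v$ is $-\sin^2(\theta/2)(v-w)$, so Taylor's formula gives
\begin{equation}\label{Aphi}
|\cA\phi(v,w)|\ls|v-w|^{\gamma+2}\sup_{B_{|v-w|}(v)}|\nabla^2\phi|.
\end{equation}

\begin{definition}
A weak solution on $[0,T]$ is a measurable family $f_t\in\cP_2$ of bounded energy such that $\int_0^T\!\iint|v-w|^{\gamma+2}\d f_t\d f_t\d t<\infty$ and
\[
\int\phi\d f_t-\int\phi\d f_0=\int_0^t\iint\cA\phi\d f_\tau\d f_\tau\d\tau\qquad(\phi\in C^2_c,\ 0\le t\le T).
\]
\end{definition}

By \eqref{Aphi} and truncation, every $\phi\in C^2$ with bounded Hessian is a test function. In particular energy is conserved. No entropy condition is imposed, and for $\gamma\ge-2$ the integrability condition is automatic.

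For $f\in\cP_2$ and $0<r_0\le1$ define
\[
A_f(x,r)=\int\frac{f(\d w)}{(r^2+|x-w|^2)^{\kappa/2}},\qquad
\Theta(f,r_0)=\sup_{x\in\R^3,\ 0<r\le r_0}\frac{f(B_r(x))}{r^\kappa A_f(x,r)},\qquad
\Theta(f)=\lim_{r_0\to0}\Theta(f,r_0).
\]
We measure regularity by $J(f)=\sup_x\int|x-w|^\gamma f(\d w)$ and by the Fisher information $I(f)=\int|\nabla f|^2/f$. A weak solution is called \emph{admissible} if on each bounded time interval $\sup_t\Theta(f_t,r_*)\le\eps_1$ for some $r_*>0$. The constant $\eps_1=\eps_1(\gamma,s,K_b)>0$ is fixed in Section~\ref{s:local}.

The global statement uses the criterion of Imbert, Silvestre and Villani \cite{ISV},
\begin{equation}\label{F}
|\gamma|\le2\sqrt{\Lambda_b},\tag{F}
\end{equation}
where $\Lambda_b$ is the constant in their inequality on the sphere. They prove \eqref{F} for every $b$ when $\gamma\ge-2$. For the remaining inverse power laws they verify it with a numerical computation.

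\begin{theorem}[Existence, uniqueness, regularization and stability]\label{main}
Under \eqref{A} there are $\eps_0,c_0,C_0>0$ such that the following holds for every $f_0\in\cP_2$ with $\Theta(f_0)<\eps_0$.
\begin{enumerate}
\item[(i)] There is an admissible weak solution with datum $f_0$ on some interval $[0,T]$. On any interval where such a solution exists, it is the only admissible one. If $\gamma\ge-2$, it is the only weak solution.
\item[(ii)] Let $0<\eps\le\eps_0$ and $\Theta(f_0,r_0)\le\eps$. Then $T$ can be chosen to depend only on $\eps,r_0$ and the kernel, and
\[
\Theta(f_t,r_0)\le C_0\eps,\qquad J(f_t)\le C_0\eps^{c_0}\,t^{-1}\qquad(0<t\le T).
\]
If also $\Theta(g_0,r_0)\le\eps$, the corresponding solutions satisfy
\[
\sup_{t\le T}W_2(f_t,g_t)\le C\,W_2(f_0,g_0)^{1-C_0\eps^{c_0}},\qquad C_0\eps_0^{c_0}\le\tfrac12,
\]
where $C$ depends also on a bound for the energies.
\item[(iii)] Suppose that $\kappa\le1$, that \eqref{F} holds, and that $f_0$ is not supported on a line and has a finite moment of order $k=(2-\gamma)/s$. Then the admissible solution is global, and $I(f_t)\le C_{f_0}(1+t^{-1/s})$ for all $t>0$.
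\end{enumerate}
\end{theorem}

The hypothesis is easy to check in the following cases. Put $\zeta=\gamma+2s+\frac32$ and $p_c=3/(3-\kappa)$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] {\rm(Critical data.)} Let $\kappa>0$ and $f_0\in\cP_2\cap H^{-\zeta}_\kappa$. Then $\Theta(f_0)=0$, so Theorem~\ref{main} applies. Moreover, at most one weak solution with datum $f_0$ lies in $L^\infty([0,T],H^{-\zeta}_\kappa)$, and it agrees with the admissible solution as long as both exist.
\item[(b)] {\rm(Supercritical data.)} Let $\kappa>0$. There is $d_0\in(0,\kappa)$ such that Theorem~\ref{main} applies to $f_0=\frac d{4\pi}|v|^{d-3}\mathbf 1_{|v|<1}$ for all $d\in(d_0,\kappa)$. This function is not in $L^{3/(3-d)}$ or in $H^{d-3/2}$, although $3/(3-d)<p_c$ and $d-\frac32<-\zeta$.
\item[(c)] {\rm(The endpoint.)} If $\gamma+2s=0$, every probability density of finite energy and entropy launches exactly one global weak solution.
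\end{enumerate}
\end{corollary}

Smallness of $\Theta(f_0)$ is also necessary for the smoothing estimate in (ii).

\begin{theorem}\label{converse}
Suppose that $\kappa|\gamma|<4s$, as is the case when $\gamma+4s=1$. Then every weak solution satisfies $\Theta(f_0)^2\ls\limsup_{t\to0}tJ(f_t)$. Hence $\Theta(f_0)=0$ if and only if $f_0$ launches a weak solution with $tJ(f_t)\to0$ as $t\to0$.
\end{theorem}

\begin{remark}
Dong, Guo and Ji \cite{DGJ} treat $\gamma+4s=1$. For $\gamma<-2$ they prove uniqueness in $H^{-\zeta}_l$ strengthened by a factor $\log^{\mathfrak a}(2+\<D\>)$, with $\mathfrak a>\frac12$ and $l\ge|\gamma|+2s$. For $\gamma\ge-2$ they use a similar subspace of $H^{-1}_l\subset H^{-\zeta}_l$. Their data and their solution classes are covered by Corollary~\ref{cor}(a), where the logarithm and the entropy are absent and the weight is $\kappa=|\gamma|-2s$. Their global result needs more than seven moments, whereas $k=4+1/s<6$ on this segment. We do not reprove their Sobolev propagation and smoothing estimates.
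\end{remark}

\begin{remark}
The statement one would most like is uniqueness for all data of finite energy and entropy. We obtain it only for $\kappa=0$. For $\kappa>0$ we neither prove nor disprove it, and we do not cover a whole space $L^p$ with $p<p_c$. For $\gamma<-2$ our uniqueness is restricted to the classes described above. The constant $\eps_0$ is not computed.
\end{remark}

\subsection{Previous related work}

Villani \cite{V1} constructed weak solutions for finite energy and entropy. Uniqueness for soft potentials was obtained by Desvillettes and Mouhot \cite{DM} and by Fournier and Mouhot \cite{FM} for mild angular singularities; see also Xu \cite{Xu}. Following Tanaka \cite{T}, Fournier and Gu\'erin \cite{FG} proved a Wasserstein inequality for all $s$. It gives uniqueness when $J(f_t)$ is integrable in time. Alonso, Gervais and Lods \cite{AGL} gave conditional integrability and stability criteria for very soft potentials. Global smooth solutions for bounded, decaying data are due to \cite{ISV}, building on \cite{HST}. The work closest to ours is \cite{DGJ}. For the Landau--Coulomb equation, uniqueness at the critical scaling was studied by He, Ji and Luo \cite{HJL} and by Gualdani and Sun \cite{GS}.

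Several earlier ideas are used below. The maximum principle in Carleman coordinates goes back to Silvestre \cite{S}, and the commutation with Gaussians to Bobylev \cite{Bo}. The passage from $J(f_t)\le\eta/t$ to uniqueness is Nagumo's argument for ordinary differential equations. Production of Fisher information was shown for the Landau equation in \cite{DGGL,Ji}, and our computation of its derivative follows \cite{V2,ISV}.

\subsection{Explanation of the condition on the data}

The model $\partial_tf+(-\Delta)^sf=(|\cdot|^\gamma*f)f$ is invariant under $f\mapsto\lambda^{3-\kappa}f(\lambda^\nu t,\lambda v)$. So are the norms of $L^{p_c}$ and $\dot H^{-\zeta}$, and the quantity $\sup_{x,r}r^{-\kappa}f(B_r(x))$. The model treats the diffusion coefficient as a constant. In the true equation a particle at $x$ makes jumps of size $r$ at rate about $r^{-\nu}A_f(x,r)$, and this coefficient is large where $f$ is concentrated. Collisions within $B_r(x)$ occur at rate about $r^\gamma f(B_r(x))$. The quantity $\Theta$ is the ratio of the second rate to the first. It can be small even when $r^{-\kappa}f(B_r(x))$ grows like a negative power of $r$.

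\subsection{Strategy of the proof}

Let $a$ be the first rate and $u$ a Gaussian version of the second. We prove
\begin{equation}\label{goal}
u\le C\eps\,a\,(1+\delta ta)^{-q}\qquad\text{for some }q>1\text{ and }\eps\ll\delta\ll1.
\end{equation}
Summing over dyadic scales gives $J(f_t)\ls\eps/(\delta t)$. The inequality of \cite{FG} then amplifies an error made at time $\tau$ only by a small power of $1/\tau$, which yields uniqueness.

The difficulty in \eqref{goal} is that a collision partner produces diffusion only within a plane, and we assume no ellipticity. At a point where \eqref{goal} is an equality there are two cases. Either $u$ drops along every plane, and the diffusion is effective. Or $u$ stays large on a wide disc, and then the particles in that disc produce diffusion across it.

\subsection{Organization of the paper}

Section~\ref{s:aux} collects the tools. Sections~\ref{s:coer} and~\ref{s:comm} contain the two estimates at a contact point. Section~\ref{s:local} proves the local results and Section~\ref{s:global} the global one. Two elementary lemmas are left to the appendix.

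\section{Auxiliary tools}\label{s:aux}

\subsection{Known results}

\begin{proposition}[\cite{FG}]\label{FG}
There is $C_W>0$ with the following property. If $f,g$ are weak solutions on $[0,T]$ with $J(f_t),J(g_t)\in L^1(0,T)$, and every $g_t$ has a density, then
\[
W_2(f_t,g_t)\le W_2(f_0,g_0)\exp\Big(C_W\int_0^t[J(f_\tau)+J(g_\tau)]\d\tau\Big).
\]
Moreover, let $3/(3+\gamma)<p<\infty$. Every $f_0\in\cP_2\cap L^p$ launches a weak solution that is bounded in $L^p$ on a time interval whose length depends on $f_0$ only through a bound for $\|f_0\|_{L^p}$.
\end{proposition}

For such $p$, H\"older's inequality gives $J(f)\le1+C_p\|f\|_{L^p}$.

\begin{proposition}[{\cite[Theorems 1.2, 1.6 and 2.1]{ISV}}]\label{ISV}
Assume \eqref{F}. Every probability density in the Schwartz class launches a global classical solution, and $\<v\>^lf$ is bounded on bounded time intervals for every $l$. For $t>0$ the solution is positive and lies in the Schwartz class locally uniformly in $t$, and $I(f_t)$ is nonincreasing.
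\end{proposition}

\subsection{Carleman coordinates and Gaussian averages}

For $y\ne0$ let $K_y(h)\d h$ be the measure on the plane $y^\perp$ obtained from $\cos^{-3}(\theta/2)\beta(\theta)\d\theta\d e$ by setting $h=|y|\tan(\theta/2)e$. Here $e$ runs over the unit circle of $y^\perp$. Thus $K_y$ is radial and
\begin{equation}\label{K}
K_y(h)\sim|y|^\nu|h|^{-2-\nu}\mathbf 1_{|h|\le|y|}.
\end{equation}
For fixed $w$ and $\theta$, the vector $v'-w$ is obtained by turning $v-w$ through the angle $\theta/2$ in a uniformly distributed direction and multiplying by $\cos(\theta/2)$. The turning is reversible for Lebesgue measure. This gives Carleman's change of variables
\begin{equation}\label{Carl}
b\d\sigma\d v=K_{x-w}(h)\d h\d x,\qquad x=v',\quad h=v-v'\in(x-w)^\perp.
\end{equation}
Let $M$ be the standard Gaussian density, and put
\[
P_yg={\rm p.v.}\int_{y^\perp}K_y(h)[g(h)-g(0)]\d h,\qquad c_b=2\pi\int\beta(\theta)\big(\cos^{-3}(\theta/2)-1\big)\d\theta<\infty.
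\]
The constant $c_b$ comes from the cancellation lemma of \cite{ADVW}.

\begin{lemma}\label{gauss}
For all $v,w$ we have $\cL M(v,w)=\int M(y-w)\big[P_yM(\cdot-v)+c_bM(v)\big]\d y$.
\end{lemma}

\begin{proof}
Fix $\theta$. Let $T(\mu_1,\mu_2)$ be the law of $v'$ when $(v,w)$ has law $\mu_1\otimes\mu_2$ and the azimuth is uniform. By Bobylev's formula its Fourier transform is an average of $\hat\mu_1(\xi^+)\hat\mu_2(\xi^-)$ with $|\xi^+|^2+|\xi^-|^2=|\xi|^2$. Hence $T(\delta_v,\delta_w)*M=T(M(\cdot-v),M(\cdot-w))$. Evaluate both sides at $0$, using \eqref{Carl} on the right. Then subtract $M(v)$ and integrate against $2\pi\beta(\theta)\d\theta$.
\end{proof}

\subsection{Estimates at unit scale}\label{s:unit}

From here to the end of Section~\ref{s:comm}, $\mu$ is a nonzero, nonnegative finite measure of finite energy. Set
\[
a=\<\cdot\>^{-\kappa}*\mu,\qquad u=M*\mu,\qquad \bar a=a(0),\qquad\bar u=u(0),
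\]
\[
\Lambda=\int\<w\>^\gamma\mu(\d w)+\sup_v\<v\>^{-2}\int_{|w-v|\le\<v\>}|v-w|^{\gamma+2}\mu(\d w),
\]
and assume $\Lambda<\infty$. Note that $\bar u\ls\Lambda$.

\begin{lemma}\label{slow}
If $|\nabla^j\phi|\ls\<v\>^{-\kappa-j}$ for $j\le2$, then $\iint|\cA\phi|\d\mu\d\mu\ls\Lambda\bar a$.
\end{lemma}

\begin{proof}
Write $z=v-w$. Where $|z|\le\<v\>/2$, \eqref{Aphi} gives $|\cA\phi|\ls|z|^{\gamma+2}\<v\>^{-\kappa-2}$, which integrates to $O(\Lambda\bar a)$. The region $|z|\le\<w\>/2$ is symmetric.

Elsewhere put $\theta_0=\<v\>/(2|z|)\le1$. By Taylor's formula, the angles $\theta\le\theta_0$ contribute $O(\theta_0^{-\nu}\<v\>^{-\kappa})$ to $\cL\phi(v,w)$. For $\theta>\theta_0$, the loss term and the part $|v'|\ge\<v\>$ of the gain term obey the same bound. For the remaining part, $v'$ runs over a sphere $S$ of diameter $|z|$, and $b\d\sigma\ls\theta_0^{-2-\nu}|z|^{-2}\d S$. Since $\kappa<2$, we have $\int_{S\cap B_{\<v\>}}|v'|^{-\kappa}\d S\ls\<v\>^{2-\kappa}$, which gives the same bound again. Therefore
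$|z|^\gamma|\cL\phi(v,w)|\ls|z|^{-\kappa}\<v\>^\gamma\ls\<w\>^{-\kappa}\<v\>^\gamma$, and this integrates to $O(\Lambda\bar a)$.
\end{proof}

Our barriers are $U=F(a)$, where
\[
F(a)=\lambda a(1+\tau a)^{-q}\quad(\lambda>0,\ \tau\ge0,\ 0\le q\le2),\qquad Z:=(1+\tau\bar a)^{(q-1)_+}.
\]
We also allow $F$ to be a positive constant, with $Z=1$. We say that there is \emph{contact} if $V:=U-u\ge0$ on $\R^3$ and $V(0)=0$. On a plane $\Pi$ through the origin we use the measure $\d\varpi=\<h\>^{-2-\nu}\d h$.

\begin{lemma}\label{barrier}
At contact, for every plane $\Pi\ni0$, every $R\ge1$ and every $j\ge0$,
\begin{gather}
\int\<v-x\>^jM(v-x)\mu(\d v)+|\nabla^ju(x)|\le C_jU(x),\qquad\int e^{-|v|^2/16}\d\mu\ls\bar u,\qquad|\nabla V|^2\ls UV,\label{U0}\\
\int_{\Pi\cap B_R}U\d h\ls Z\bar uR^2,\qquad\int_\Pi\big(\sqrt{a/\bar a}-1\big)^2\d\varpi\ls\Lambda/\bar a,\label{U1}\\
\int_\Pi\frac{|\nabla U|^2}U\d\varpi+\int_\Pi\frac{|U(h)+U(-h)-2\bar u|}{|h|^{2+\nu}}\d h\ls Z\bar u\Lambda/\bar a.\label{U2}
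\end{gather}
\end{lemma}

\begin{proof}
Let $\phi=\<\cdot\>^{-\kappa}$, $a_2=\<\cdot\>^{-\kappa-2}*\mu\le a$ and $\Xi=(\sqrt{a/\bar a}-1)^2$. Then $|\nabla a|^2\ls aa_2$ and $|\nabla^2a|\ls a_2$. The function $F$ satisfies
\[
|aF'|\le F,\qquad a^2|F''|\ls F,\qquad F(a)\le Z\bar u\max(1,a/\bar a).
\]
Hence $|\nabla U|^2/U+|\nabla^2U|\ls Ua_2/a\le U$. Peetre's inequality $a(y)\ls\<x-y\>^\kappa a(x)$ gives $U(y)\ls\<x-y\>^2U(x)$.

Since $\mu(B_1(y))\ls u(y)\le U(y)$, the first two bounds in \eqref{U0} follow by covering $\R^3$ with unit balls. For the third, use $0\le V(x+p)\le V(x)+p\cdot\nabla V(x)+CU(x)|p|^2$ for $|p|\le1$, and take $p=-\nabla V(x)/(2CU(x))$ with $C$ large.

Because $\kappa<2$, separating the cases $|w|\ge2R$ and $|w|<2R$ gives
\begin{equation}\label{disc}
\int_{\Pi\cap B_R}\phi(h-w)\d h\ls R^2\phi(w).
\end{equation}
This proves the first bound in \eqref{U1}. Next consider the three functions
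\[
\big(\sqrt{\phi(h-w)}-\sqrt{\phi(w)}\big)^2,\qquad\<h-w\>^{-\kappa-2},\qquad|\phi(h-w)+\phi(h+w)-2\phi(w)|.
\]
For $|h|\le\<w\>/2$ they are $O(\<h\>^2\<w\>^{-\kappa-2})$. For larger $h$ they are $O(\phi(h-w)+\phi(h+w)+\phi(w))$. By \eqref{disc} on dyadic rings, their $\varpi$-integrals are $O(\<w\>^\gamma)$. Integrating in $w$, with Minkowski's inequality for the first function, we get
\begin{equation}\label{three}
\int_\Pi\big[\bar a\,\Xi(h)+a_2(h)+|a(h)+a(-h)-2\bar a|\big]\d\varpi\ls\Lambda.
\end{equation}
This completes \eqref{U1}.

Where $a\ge\bar a/2$ we have $|\nabla U|^2/U\ls Z\bar u\,a_2/\bar a$. Elsewhere $|\nabla U|^2/U\ls Z\bar u\ls Z\bar u\,\Xi$. Similarly, separating $a/\bar a\in[\frac12,2]$ from its complement gives
$|U-\bar u-F'(\bar a)(a-\bar a)|\ls Z\bar u\,\Xi$. Finally, $|\nabla^2U|\ls\bar u\Lambda/\bar a$ on $B_1$. Together with \eqref{three}, these bounds give \eqref{U2}.
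\end{proof}

Fix a smooth radial function $\Phi\sim\<z\>^\gamma$ with $\Phi\le|z|^\gamma$, and with equality for $|z|\ge1$. At contact, the dissipation is
\[
\cG=\int\tilde u(y)\,P_yV\d y\ge0,\qquad\tilde u=M*(\Phi\mu).
\]

\section{Coercivity estimate}\label{s:coer}

Let $\vartheta=\nu/(2-\kappa+\nu)\in(0,1)$.

\begin{proposition}[Coercivity]\label{coer}
Let $C_1\ge1$ and $\alpha<3$. Put $\Gamma=\bar a(\bar u/\bar a)^\vartheta$; if $\alpha<2$, one may instead put $\Gamma=\bar a$. There are $L\ge1$ and $c,c'>0$, depending also on $C_1$ and $\alpha$, such that at contact
\[
\int_{B_{2L}}u\le C_1L^\alpha\bar u\quad\text{and}\quad\Lambda\le c\,\Gamma\qquad\Longrightarrow\qquad\cG\ge c'\,\Gamma\bar u.
\]
\end{proposition}

\begin{proof}
We choose $L$ large first and then $c$ small. Call a plane $\Pi\ni0$ \emph{$\rho$-full} if $u\ge\bar u/2$ on at least half of the disc $\Pi\cap B_\rho$.

\textbf{Step 1: planes that are not full.} Suppose that $\rho\ge1$ and that $\rho^\nu\Lambda/\bar a$ is small. The inequality $U<\frac34\bar u$ forces $|\log(a/\bar a)|\ge\log\frac43$. By \eqref{U1}, this happens on at most a quarter of $\Pi\cap B_\rho$. So if $\Pi$ is not $\rho$-full, then $V\ge\bar u/4$ on a quarter of that disc. By \eqref{K},
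\begin{equation}\label{notfull}
P_yV\gs|y|^\nu\rho^{-\nu}\bar u\qquad\text{if $|y|\ge\rho$ and $y^\perp$ is not $\rho$-full.}
\end{equation}
The half-space $\{y:(y-w)\cdot w\ge0\}$ carries half the mass of $M(\cdot-w)$, and $|y|\ge|w|$ on it. Hence
\[
\int_{|y|\ge\rho}\tilde u(y)|y|^\nu\d y\gs\int_{|w|\ge\rho}\<w\>^{-\kappa}\d\mu\ge\bar a-C\rho^\nu\Lambda\ge\bar a/2.
\]
It follows that
\begin{equation}\label{nofull}
\cG\gs\bar a\rho^{-\nu}\bar u\qquad\text{if no plane is $\rho$-full.}
\end{equation}

\textbf{Step 2: the case $\Gamma=\bar a$.} The set $E=\{x\in B_{2L}:u\ge\bar u/4\}$ has volume at most $4C_1L^\alpha$. Every convolution of $M$ with a nonnegative measure satisfies
\begin{equation}\label{conv}
u(x+p)+u(x-p)\ge2e^{-|p|^2/2}u(x)\ge u(x)\qquad(|p|\le1).
\end{equation}
Apply this with $p$ normal to an $L$-full plane $\Pi$. It shows that the points of $E$ within distance $1$ of $\Pi\cap B_L$ have volume at least $L^2$. If $\alpha<2$ and $L$ is large, this is impossible. Then \eqref{nofull} with $\rho=L$ gives the claim.

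\textbf{Step 3: the general case.} Define $R$ by $\Gamma=\bar aR^{-\nu}=\bar uR^{2-\kappa}$. Since $\bar u\ls\Lambda\le c\Gamma$, the number $R$ is as large as we wish; in particular $R\ge4L$. Also $R^\nu\Lambda/\bar a\le c$, so Step 1 applies for $1\le\rho\le R$. By \eqref{nofull} we may assume that some plane $n^\perp$, with $|n|=1$, is $R$-full.

Call a unit vector $e\in n^\perp$ exceptional if $|E\cap\{|x\cdot e|\le2\}|\ge L^2$. By Fubini's theorem, the exceptional vectors form a set of length at most
\[
CL^{-2}\int_E\frac{\d x}{|x\wedge n|}\ls L^{-2}(L|E|)^{1/2}\ls C_1^{1/2}L^{(\alpha-3)/2}.
\]
This is at most $1$ for large $L$. Hence the set
\[
S=\{p\in n^\perp:\ R/4\le|p|\le R,\ u(p)\ge\bar u/2,\ p/|p|\text{ is not exceptional}\}
\]
has area at least $(\frac{7\pi}{16}-\frac12)R^2\ge R^2/2$.

Let $p\in S$, $|t|\le1$ and $y=p+tn$. Every $h\in y^\perp\cap B_L$ satisfies $|h\cdot p|\le L\le|p|$. So the unit neighbourhood of this disc lies in the slab $\{|x\cdot p|\le2|p|\}$. By Step 2, $y^\perp$ is not $L$-full, and \eqref{notfull} gives $P_yV\gs R^\nu L^{-\nu}\bar u$. Moreover, by \eqref{U0},
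\[
\tilde u(p)\gs R^\gamma\int_{|w|\le2R}M(p-w)\d\mu\ge R^\gamma\big(\bar u/2-Ce^{-R^2/4}\bar u\big)\gs R^\gamma\bar u.
\]
Applying \eqref{conv} to $\tilde u$ gives $\int_{-1}^1\tilde u(p+tn)\d t\gs R^\gamma\bar u$. Integrating over $S$, we obtain
$\cG\gs L^{-\nu}R^{2+\gamma+\nu}\bar u^2=L^{-\nu}\Gamma\bar u$.
\end{proof}

\section{Commutator estimate}\label{s:comm}

\begin{proposition}[Commutator of $Q$ and the Gaussian]\label{comm}
At contact,
\[
\iint\cA M\d\mu\d\mu\le-\tfrac12\cG+CZ\Lambda\bar u.
\]
\end{proposition}

\begin{proof}
Split $|z|^\gamma=\Phi+(|z|^\gamma-\Phi)$. The second piece is supported in $|z|\le1$. By \eqref{Aphi} and \eqref{U0} it contributes at most $C\Lambda\int e^{-|v|^2/16}\d\mu\ls\Lambda\bar u$. By symmetry and Lemma~\ref{gauss}, the first piece contributes
\begin{equation}\label{far}
\iint M(y-w)\big[P_yg_w+c_bg_w(0)\big]\d y\,\mu(\d w),\qquad g_w(x)=\int\Phi(v-w)M(x-v)\mu(\d v).
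\end{equation}
By \eqref{U0}, $g_w(0)\ls\<w\>^\gamma\bar u$, so the term with $c_b$ is $O(\Lambda\bar u)$.

Fix $y$ and $w$, and put $\Pi=y^\perp$ and $D=\Pi\cap B_1$. We write $C_*$ for factors of the form $C\<y-w\>^C$, which are harmless in \eqref{far}. It suffices to prove
\begin{equation}\label{point}
P_yg_w\le-\tfrac12\Phi(w)P_yV+C_*Z\bar u\big(\<w\>^\gamma+\<w\>^{-\kappa}\Lambda/\bar a\big).
\end{equation}
By \eqref{K} and Taylor's formula, every smooth $g$ satisfies
\begin{equation}\label{Pbound}
|P_yg|\ls|y|^\nu\Big(\|g\|_{C^2(D)}+\int_{\Pi\cap B_{|y|}}|g|\d\varpi\Big),
\end{equation}
where only derivatives along $\Pi$ occur. Decompose
\[
g_w=\Phi(w)u+\nabla\Phi(-w)\cdot\nabla u+\mathcal R.
\]

\textbf{Step 1: the remainder.} Expand $\Phi(v-w)$ about $v=x$, and use $\nabla u(x)=\int(v-x)M(x-v)\mu(\d v)$. By \eqref{U0}, the function
\[
g_w(x)-\Phi(x-w)u(x)-\nabla\Phi(x-w)\cdot\nabla u(x)
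\]
and its first two derivatives are $O(\<x-w\>^{\gamma-2}U(x))$. For $h\in\Pi$ we have $|h-y|\ge|y|$, hence $\<w\>\le C_*\<h-w\>$. Also, the component of $h-w$ along $\Pi$ has length at most $|h|+|y-w|$. Since $\Phi$ is radial, the tangential gradient of $\Phi(h-w)$ is therefore at most $C_*\<w\>^{\gamma-2}\<h\>$. All derivatives of $\Phi(h-w)$ of order two or three are at most $C_*\<w\>^{\gamma-2}$.

Consequently $\mathcal R$ and its first two tangential derivatives are bounded on $\Pi$ by $C_*\<w\>^{\gamma-2}\<h\>^2U(h)$. Now \eqref{Pbound} and \eqref{U1} give
\[
|P_y\mathcal R|\le C_*|y|^\nu\<w\>^{\gamma-2}\<y\>^{2-\nu}Z\bar u\le C_*Z\bar u\<w\>^\gamma.
\]

\textbf{Step 2: the main term.} We have $u=U-V$, so \eqref{U2} gives
\[
\Phi(w)P_yu\le-\Phi(w)P_yV+C_*Z\bar u\<w\>^{-\kappa}\Lambda/\bar a.
\]

\textbf{Step 3: the first-order term.} Here $|\nabla\Phi(-w)|\ls\<w\>^{-1}\Phi(w)$. If $|y|\le1$, then $\<w\>\le C_*$ and $|P_y\nabla u|\ls\bar u$, which is enough. Let $|y|\ge1$. By \eqref{U0}, \eqref{U2} and \eqref{K},
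\[
Y:=\int_{\Pi\cap B_{|y|}}\frac{|\nabla u|^2}U\d\varpi\ls|y|^{-\nu}P_yV+Z\bar u\Lambda/\bar a.
\]
By \eqref{U1} and the Cauchy--Schwarz inequality, both $\int_{\Pi\cap B_{|y|}}|\nabla u|\d\varpi$ and $\|\nabla u\|_{L^2(D)}$ are $O((Z\bar uY)^{1/2})$. On the disc $D$ we have the interpolation inequality
\[
\|g\|_{C^2}\le C_j\big(\eta^{-3}\|g\|_{L^2}+\eta^j\|g\|_{C^{j+2}}\big)\qquad(0<\eta\le1).
\]
Apply it to $g=\nabla u$, with $\eta=\<w\>^{-(2-\nu)/6}$ and $j(2-\nu)\ge6$. Then \eqref{Pbound} and \eqref{U0} give, for every $\epsilon>0$,
\[
\<w\>^{-1}|y|^{-\nu}|P_y\nabla u|\ls\<w\>^{-\nu/2}(Z\bar uY)^{1/2}+\<w\>^{-2}\bar u\ls\epsilon Y+C_\epsilon Z\bar u\<w\>^{-\nu}.
\]
Multiply by $\Phi(w)|y|^\nu$ and fix $\epsilon$ small. The first-order term is then at most $\frac12\Phi(w)P_yV$ plus the last term of \eqref{point}. Adding the three steps proves \eqref{point}.
\end{proof}

\section{Proof of local existence, regularization and uniqueness}\label{s:local}

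\subsection{The a priori estimate}

For $f\in\cP_2$ define
\[
a(x,r)=r^{-\nu}A_f(x,r),\qquad u(x,r)=r^\gamma\int M\Big(\frac{v-x}r\Big)f(\d v).
\]
Given $(x,r)$, let $\mu$ be $r^\gamma$ times the image of $f$ under $v\mapsto(v-x)/r$. The functions $a,u$ of Section~\ref{s:unit} are then $y\mapsto a(x+ry,r)$ and $y\mapsto u(x+ry,r)$. With $\ell=(r^2+|v-x|^2)^{1/2}$, the quantity $\Lambda$ becomes
\begin{equation}\label{Lam}
\Lambda(x,r)=\int(r^2+|w-x|^2)^{\gamma/2}f(\d w)+\sup_v\ell^{-2}\int_{|w-v|\le\ell}|v-w|^{\gamma+2}f(\d w)\le2J(f).
\end{equation}
Along a weak solution, scaling gives
\begin{equation}\label{dt}
\partial_tu(x,r)=\iint\cA M\d\mu\d\mu,\qquad\partial_ta(x,r)=\iint\cA\<\cdot\>^{-\kappa}\d\mu\d\mu.
\end{equation}
For almost every $t$ these identities hold for all $(x,r)$ at once. This follows from \eqref{Aphi} and Lebesgue's differentiation theorem, applied to a countable dense set of $(x,r)$.

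We shall use the elementary bounds
\begin{equation}\label{elem}
\rho^\gamma a(x,r)\le a(x,\rho r)\le\rho^{-\nu}a(x,r)\quad(\rho\ge1),\qquad a(x,r)\le r^\gamma,\qquad\sup_{x,\,r\le r_0}\frac ua\sim\Theta(f,r_0).
\end{equation}
The last one follows by covering with balls and from Peetre's inequality. In addition,
\begin{equation}\label{lower}
A_f(x,r)\ge c_f\<x\>^{-\kappa}\qquad(r\le1),
\end{equation}
where $c_f>0$ depends only on a bound for the energy.

\begin{lemma}\label{Lambda}
Let $0\le p<1$, $\tau\ge0$, $H(a)=a(1+\tau a)^{-p}$ and $r\le r_0\le1$. Suppose that $u(y,\rho)\le\eps H(a(y,\rho))$ for all $y$ and all $\rho\in[r,r_0]$. If $\gamma<-2$, suppose this for $\rho<r$ as well. If $\eps$ is below a constant, then
\[
\Lambda(x,r)\le C_p\,\eps H(a(x,r))+Cr_0^\gamma.
\]
\end{lemma}

\begin{proof}
The function $H$ is increasing. It satisfies $H(\eta a)\le\eta^{1-p}H(a)$ for $\eta\le1$, and $H(\eta a)\le\eta H(a)$ for $\eta\ge1$. The first term of \eqref{Lam} is at most $C\sum_{j\ge0,\,2^jr\le r_0}u(x,2^jr)+Cr_0^\gamma$, and \eqref{elem} gives the desired bound for it. If $\gamma\ge-2$, the second term is at most a constant times the first.

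Let $\gamma<-2$, so that $\kappa>2-\nu$. Splitting into dyadic rings, we find for $\rho\le r_0$
\[
-\rho\partial_\rho A_f(v,\rho)=\kappa\rho^2\int(\rho^2+|v-w|^2)^{-1-\kappa/2}f(\d w)\ls\big(\eps+\rho^2r_0^{-2}\big)A_f(v,\rho).
\]
Hence $a(v,2^{-j}\ell)\ls2^{j(\nu+C\eps)}a(v,\ell)$ for $\ell\le r_0$. We may assume $C\eps\le(2-\nu)/2$. Then $f$ has no atoms, and
\[
\ell^{-2}\int_{|w-v|\le\ell}|v-w|^{\gamma+2}f(\d w)\ls\sum_{j\ge0}4^{-j}u(v,2^{-j}\ell)\ls\eps H(a(v,\ell)).
\]
For $\ell$ as in \eqref{Lam} we have $a(v,\ell)\ls a(x,\ell)\le a(x,r)$. If $\ell>r_0$, use the last display at radius $r_0$ and bound the rest of the integral trivially. The result is $O(r_0^\gamma)$.
\end{proof}

\begin{proposition}\label{apriori}
If $\eps_1$ is small enough, there are $C_2\ge1$ and $c_0>0$ with the following property. Let $f$ be a weak solution, assumed admissible if $\gamma<-2$. Let $0<\eps\le2\eps_1$ and $\Theta(f_0,r_0)\le\eps$. Then there is $T=T(\eps,r_0)\in(0,1]$ such that, as long as $f$ exists,
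\[
\Theta(f_t,r_0)\le C_2\eps,\qquad J(f_t)\le C_2\eps^{c_0}t^{-1}\qquad(0<t\le T).
\]
The constants $C_2$ and $c_0$ do not change when $\eps_1$ is decreased.
\end{proposition}

\begin{proof}
By \eqref{elem}, at time $0$ we have $u\le\lambda a$ for $r\le r_0$, where $\lambda=C\eps$. Put
\[
\delta=\lambda^{(1+\vartheta)/2},\qquad X=1+\delta ta.
\]
Fix $\chi\in(0,1)$ with $2\chi-1\ge\vartheta$ and $\chi^{-1/2}<\min(2,3/|\gamma|)$. Let $q_j=\chi^{j-1/2}$, and fix $n\ge1$ with $\kappa+q_n\nu<2$. Note that $q_0>1>q_1$. We prove
\begin{equation}\label{Hq}
u\le2\lambda aX^{-q}\qquad(t\le T,\ x\in\R^3,\ r\le r_0)
\end{equation}
successively for $q=q_n,q_{n-1},\dots,q_0$.

\textbf{Step 1: the contact point.} Fix $q$ and a small $r_1>0$. For $t\le1$ let
\[
N(t)=\max\Big\{\lambda,\ \sup_{x\in\R^3,\ r_1\le r\le r_0}X^qu/a\Big\}.
\]
On this range of $r$ we have $u\le C_{r_1,f}\<x\>^{-2}$. By \eqref{lower} and $\kappa<2$, only a fixed compact set of $(x,r)$ matters. So $N$ is absolutely continuous, and $N(0)=\lambda$. It suffices to show that $N'\le C_{\eps,r_0}N$ at almost every time with $\lambda<N(t)\le2\lambda$. We then choose $T$ and let $r_1\to0$.

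At such a time let $(x,r)$ be a maximizer. The rescaled measure $\mu$ is in contact with $F(a)=N(t)a(1+\delta ta)^{-q}$. Below, $u,a,X,\Lambda$ are evaluated at $(x,r)$. By \eqref{dt}, Lemma~\ref{slow} and Proposition~\ref{comm},
\begin{equation}\label{Nprime}
\frac{N'}N\le-\frac{\cG}{2u}+C\Big(Z\Lambda+\frac{\delta a}X\Big),\qquad Z=X^{(q-1)_+}.
\end{equation}

\textbf{Step 2: the error terms.} Take $\Gamma=a$ if $q=q_n$, and $\Gamma=a(u/a)^\vartheta$ otherwise. We claim that
\begin{equation}\label{err}
Z\Lambda+\delta a/X\le\eta\Gamma+Cr_0^\gamma Z,\qquad Z/\Gamma\le\lambda^{-\vartheta}(1+a)^{q_1}/a,
\end{equation}
where $\eta\to0$ as $\eps_1\to0$.

Let $q=q_n$. Then $Z=1$, and $u\le2\lambda a$ at all scales in $[r_1,r_0]$. If $\gamma<-2$ we take $r_1\le r_*$, so that admissibility gives $u\ls\eps_1a$ at all smaller scales. Lemma~\ref{Lambda} with $p=0$ yields
\begin{equation}\label{first}
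\Lambda\ls\eps_1a+r_0^\gamma,
\end{equation}
and \eqref{err} follows. This is the only place where admissibility is used.

Let $q=q_j$ with $j<n$. We already know \eqref{Hq} at all scales with the exponent $p=\chi q\le q_1$. Lemma~\ref{Lambda} gives $\Lambda\ls\lambda aX^{-p}+r_0^\gamma$. Moreover,
\[
Z\le X^{q-p},\qquad\Gamma\ge\lambda^\vartheta aX^{-\vartheta q},\qquad q-2p\le-\vartheta q,\qquad\vartheta q<1.
\]
These give \eqref{err} with $\eta=C(\lambda+\delta)\lambda^{-\vartheta}$.

\textbf{Step 3: use of coercivity.} Let $\alpha=\kappa+q\nu$ if $q<1$, and $\alpha=q|\gamma|$ if $q>1$. Thus $\alpha<3$, and $\alpha<2$ when $q=q_n$. Let $L\ge1$ and $\rho=\sqrt{L^2+1}$, and suppose $\rho r\le r_0$. Comparing $\mathbf 1_{B_{2L}}$ with a Gaussian of variance $L^2$, and using \eqref{elem}, we get
\[
\int_{B_{2L}}u(x+ry,r)\d y\ls\rho^{-\gamma}u(x,\rho r)\le\rho^{-\gamma}F(a(x,\rho r))\le\rho^\alpha u(x,r).
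\]
This is the growth hypothesis of Proposition~\ref{coer}, with $C_1$ independent of $L$. Take $L$ from that proposition.

Choose $a_0=a_0(\eps,r_0)$ so large that $a\ge a_0$ implies both $Cr_0^\gamma Z\le\eta\Gamma$ and $\rho r\le r_0$. This is possible by \eqref{err} and $a\le r^\gamma$. If $a\ge a_0$ and $\eps_1$ is small, Proposition~\ref{coer} applies, and \eqref{Nprime} gives $N'\le0$. If $a\le a_0$, then \eqref{Nprime}, \eqref{err} and $\cG\ge0$ give $N'\le C_{\eps,r_0}N$. This proves \eqref{Hq}.

\textbf{Step 4: summation.} The bound on $\Theta$ follows from \eqref{Hq} and \eqref{elem}. The numbers $a_j=a(x,2^{-j}r_0)$ satisfy $a_{j+1}\ge2^\nu a_j$, and $q_0>1$. Hence
\[
\sum_{j\ge0}u(x,2^{-j}r_0)\le2\lambda\sum_{j\ge0}a_j(1+\delta ta_j)^{-q_0}\ls\frac\lambda{\delta t}.
\]
So $f_t$ has no atoms, and $J(f_t)\ls\lambda^{(1-\vartheta)/2}t^{-1}+r_0^\gamma$. Decreasing $T$ absorbs the last term, and we take $c_0=(1-\vartheta)/2$.
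\end{proof}

The same argument with a constant barrier controls the supremum norm.

\begin{lemma}\label{Linfty}
If $f$ is a weak solution with $J(f_t)\in L^1(0,T)$, then $\|f_t\|_{L^\infty}\le\|f_0\|_{L^\infty}\exp\big(C\int_0^tJ(f_\tau)\d\tau\big)$.
\end{lemma}

\begin{proof}
Fix $r$ and let $N(t)=\max_xu(x,r)$. Proposition~\ref{comm} with $F\equiv N(t)$, together with \eqref{Lam}, gives $N'\ls J(f_t)N$ almost everywhere. Integrate, multiply by $r^{-3-\gamma}$, and let $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i) and (ii)}

Decrease $\eps_1$ so that $6C_WC_2(2\eps_1)^{c_0}\le\frac12$.

\textbf{Step 1: a stability inequality.} Let $f,g$ be weak solutions on $[0,T]$, $T\le1$. Suppose that $J(f_t),J(g_t)\le\eta/t$ with $6C_W\eta\le\frac12$, and that every $g_t$ has a density. Lemma~\ref{modulus} gives $W_2(f_\tau,f_0)+W_2(g_\tau,g_0)\le C\tau^{1/3}$, where $C$ depends on the energies. Put $W=W_2(f_0,g_0)$. Proposition~\ref{FG} on $[\tau,t]$ gives
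\[
W_2(f_t,g_t)\le(t/\tau)^{2C_W\eta}\big(W+C\tau^{1/3}\big).
\]
Take $\tau=\min(W^3,t)$, or let $\tau\to0$ if $W=0$. This yields
\begin{equation}\label{stab}
\sup_{t\le T}W_2(f_t,g_t)\le C\,W^{1-6C_W\eta}.
\end{equation}

\textbf{Step 2: approximation of the datum.} Let $\Theta(f_0,r_0)\le\eps\le\eps_1$, and put $g_n=e^{-|v|/n}f_0$. For $r\le1$,
\[
g_n(B_r(x))\le e^{(1-|x|)/n}f_0(B_r(x)),\qquad
A_{g_n}(x,r)\ge e^{-(|x|+\sqrt n)/n}\big[A_{f_0}(x,r)-f_0(|w|>|x|+\sqrt n)\big].
\]
The last mass is $O((|x|+\sqrt n)^{-2})$. By \eqref{lower} it is $o(A_{f_0}(x,r))$ as $n\to\infty$, uniformly in $(x,r)$. So $\Theta(g_n,r_0)\le2\eps$ for large $n$.

This condition is a family of linear, translation invariant inequalities. It therefore survives normalization and convolution with a Gaussian of variance $1/n$. We obtain Schwartz probability densities $f_0^n\to f_0$ in $W_2$ with $\Theta(f^n_0,r_0)\le2\eps$. Any moment that is finite for $f_0$ stays bounded along this sequence.

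\textbf{Step 3: existence.} Proposition~\ref{FG} gives local solutions $f^n$. By Lemmas~\ref{Linfty} and~\ref{moments} they are bounded and have a bounded sixth moment. Hence
\[
f^n_t(B_r(x))\le C_n\min(r^3,\<x\>^{-6})\le C_nr^2\<x\>^{-2},
\]
and $f^n$ is admissible by \eqref{lower}. Proposition~\ref{apriori} and Lemma~\ref{Linfty} keep $\|f_t^n\|_{L^\infty}$ bounded up to the time $T=T(2\eps,r_0)$. So $f^n$ extends to $[0,T]$, with
\[
\Theta(f^n_t,r_0)\le2C_2\eps,\qquad J(f^n_t)\le C_2(2\eps)^{c_0}/t.
\]
By \eqref{stab}, $f^n$ converges to some $f$ in $W_2$, uniformly on $[0,T]$. Both bounds pass to the limit by lower semicontinuity.

The function $\cA\phi$ is continuous off the diagonal and has subquadratic growth. Near the diagonal, \eqref{Aphi} and \eqref{near} give uniform integrability on $[0,T]\times\R^6$. Thus $f$ is a weak solution. It is admissible if $\eps\le\eps_0:=\eps_1/(2C_2)$. Applying \eqref{stab} to the approximations of two data gives the stability estimate in (ii). We take $C_0$ large and decrease $\eps_0$ so that $C_0\eps_0^{c_0}\le\frac12$.

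\textbf{Step 4: uniqueness.} Let $\Theta(f_0,r_0)\le\eps_1$. Let $g$ be any weak solution with this datum, admissible if $\gamma<-2$. Proposition~\ref{apriori} applies to $g$. By \eqref{stab}, $g=\lim f^n$ on a short time interval. So any two such solutions agree for a short time.

Now let $f$ be admissible, and let $g$ be as above with $g_0=f_0$. Weak solutions are weakly continuous in time, so there is a largest $t_1$ up to which $f$ and $g$ agree. Since $\Theta(f_{t_1},r_*)\le\eps_1$, the preceding argument restarts at $t_1$. Hence $t_1$ is the end of the common interval of existence. \qed

\subsection{Proof of Corollary \ref{cor}}

(a) Let $g=\<v\>^\kappa f_0\in H^{-\zeta}$, where $\zeta=\frac32-\kappa$. For $r\le1$,
\[
g(B_r(x))\ls r^3\int|\hat g(\xi)|e^{-2\pi^2r^2|\xi|^2}\d\xi\ls r^\kappa\|g\|_{H^{-\zeta}}.
\]
Bounded frequencies contribute only $O(r^3)$, so the left side is $o(r^\kappa)$ uniformly in $x$. By \eqref{lower}, $\Theta(f_0)=0$.

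Let $f$ be a weak solution in $L^\infty([0,T],H^{-\zeta}_\kappa)$. By weak continuity and the last estimate, for every $t$ we have $\Theta(f_t)=0$ and $f_t(B_\rho(v))\le K\rho^\kappa\<v\>^{-\kappa}$ for $\rho\le1$, with a fixed $K$. By Step 4 above, it suffices to show that $f$ is admissible on a short interval starting at any given time. We may take this time to be $0$, and we may assume $\gamma<-2$.

We only need a substitute for \eqref{first}. The first term of \eqref{Lam} is bounded as before. In the second, let $\ell\le r_0$ and split the integral at $|v-w|=\eta\ell$. By \eqref{lower},
\[
\ell^{-2}\int_{|w-v|\le\ell}|v-w|^{\gamma+2}f_t(\d w)\ls K\eta^{2-\nu}\ell^{-\nu}\<v\>^{-\kappa}+\eta^{\gamma+2}u(v,\ell)\ls\big(Kc_f^{-1}\eta^{2-\nu}+\eta^{\gamma+2}\eps\big)a(x,r).
\]
For $\ell>r_0$ the left side is at most $C_{K,r_0}$. Choose $\eta$ small, then $\eps$ small, and then $r_0$ with $\Theta(f_0,r_0)\le\eps$. We get $\Lambda\le\eps_1a+C_{K,r_0}$. The proof of \eqref{Hq} for $q=q_n$ now goes through, with $T$ depending also on $K$. It gives $\Theta(f_t,r_0)\ls\eps$, so $f$ is admissible for a short time.

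(b) Let $\kappa/2<d<\kappa$. Only $|x|\le2$ matters. With $\ell=|x|+r$ we have $f_0(B_r(x))\ls(r/\ell)^3\ell^d$ and
\[
A_{f_0}(x,r)\ge\int(\ell+|w|)^{-\kappa}f_0(\d w)\gs\ell^{d-\kappa}+\frac{d\,(\ell^{d-\kappa}-1)_+}{\kappa-d}.
\]
For $\ell\ge\sqrt r$ the ratio defining $\Theta$ is $O(r^{(3-\kappa)/2})$. For $\ell\le\sqrt r$ it is $O((\kappa-d)/d)$ once $r$ is small. So $\Theta(f_0)\ls(\kappa-d)/d$, which is below $\eps_0$ for $d$ near $\kappa$. Finally, $f_0(B_r(0))=r^d$, whereas functions in $L^{3/(3-d)}$ or $H^{d-3/2}$ have mass $o(r^d)$ in $B_r(0)$.

(c) Here $A_f\equiv1$ and $\gamma>-2$. By \cite{V1} there is a global weak solution whose energy and entropy are bounded by their initial values. It is uniformly integrable, hence admissible. Theorem~\ref{main}(i) shows that it is the only weak solution. \qed

\subsection{Proof of Theorem \ref{converse}}

Since $\Theta\le2$ always, we may suppose that $J(f_t)\le\eta/t$ for $t\le t_0$, with $\eta>0$ small. We must show $\Theta(f_0)\ls\sqrt\eta$.

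If $\gamma\ge-2$, then $\Lambda\ls a$. If $\gamma<-2$, H\"older's inequality in \eqref{Lam} gives $\Lambda\ls a+a^{2/|\gamma|}J^{1-2/|\gamma|}$. In both cases $\Lambda\ls a+a^{2/3}J^{1/3}$. By \eqref{dt} and Lemma~\ref{slow}, $|\partial_ta|+|\partial_tu|\ls\Lambda a$.

Fix $(x,r)$, and let $a_0,u_0$ be the initial values of $a,u$ there. Suppose first that $t_1:=\sqrt\eta/a_0\le t_0$. As long as $a\le2a_0$ and $t\le t_1$, we have $\int_0^t\Lambda\ls\sqrt\eta$. So $a\le2a_0$ on all of $[0,t_1]$, and
\[
u_0\le u|_{t=t_1}+C\sqrt\eta\,a_0\ls J(f_{t_1})+\sqrt\eta\,a_0\ls\sqrt\eta\,a_0.
\]
Suppose next that $a_0<\sqrt\eta/t_0$. For small $r$ this forces $\kappa>0$, and \eqref{lower} gives $\<x\>^{-\kappa}\le C_fr^\nu$. Since $f_0(B_r(x))\le C_f\<x\>^{-2}$,
\[
\frac{f_0(B_r(x))}{r^\kappa A_{f_0}(x,r)}\le C_fr^{-\kappa}\<x\>^{\kappa-2}\le C_fr^{\nu(2-\kappa)/\kappa-\kappa}.
\]
This tends to $0$ as $r\to0$ because $\kappa|\gamma|<2\nu$. The first assertion follows. For the second, apply Theorem~\ref{main}(ii) with arbitrarily small $\eps$ and use uniqueness. \qed

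\section{Proof of global existence}\label{s:global}

Let $k=(2-\gamma)/s>2$ and $l=k+6$. In the next two lemmas, $g$ is smooth and $0<g\le C_g\<v\>^{-l}$. We assume that $\xi=\nabla\log g$ is bounded together with its derivatives up to order three. We write $\xi'=\xi(v')$, $\xi_*=\xi(w)$, $G=g(v)g(w)$, and
\[
\Psi=-2\operatorname{div}\xi-|\xi|^2,\qquad\cE(g)=\iiint|v-w|^\gamma b\,G\,|\xi'-\xi|^2\d\sigma\d v\d w.
\]
The function $\Psi$ is the first variation of $I$ at $g$.

\begin{lemma}\label{fish1}
We have $\int\Psi\,Q(g,g)\le-\frac14\cE(g)+CJ(g)I(g)$.
\end{lemma}

\begin{proof}
Replace $b$ by $b\mathbf 1_{\theta>\epsilon}$, and $|z|^\gamma$ by $\varphi=(\epsilon^2+|z|^2)^{\gamma/2}$, where $z=v-w$. Note that $|\partial_r\varphi|\le3\varphi/|z|$. The constants below do not depend on $\epsilon$, and we let $\epsilon\to0$ at the end. Put $\omega=z/|z|$ and
\[
Px=(\omega\cdot\sigma)x+(\omega\cdot x)\sigma-(\sigma\cdot x)\omega.
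\]
Then $P\omega=\sigma$, $\|P\|\le1$ and $\|P-{\rm Id}\|\le\theta$. For smooth $\psi$, the gradient of $r\sigma\mapsto\int b\,\psi(r\omega)\d\omega$ is $\int b\,P\nabla\psi(r\omega)\d\omega$. The radial component of this identity is immediate, and the tangential one follows from rotation invariance (see \cite{V2}). Integrating by parts in the variables $\frac{v+w}2$ and $|z|\sigma$, we obtain
\[
\iiint b\,\varphi G\,(\operatorname{div}\xi)(v')=-\iiint b\,G\,\xi'\cdot(\varphi Y+\partial_r\varphi\,\sigma),\qquad Y=\tfrac12(\xi+\xi_*)+\tfrac12P(\xi-\xi_*).
\]
Integrating the loss term by parts in $v$ as well gives
\[
\iiint b\,\varphi G\,[\Psi(v')-\Psi(v)]=\iiint b\,\varphi G\big(|Y|^2-|\xi|^2-|\xi'-Y|^2\big)+2\iiint b\,\partial_r\varphi\,G\,(\xi'\cdot\sigma-\xi\cdot\omega).
\]
After symmetrization under $(v,w,\sigma)\mapsto(w,v,-\sigma)$, the term $|Y|^2-|\xi|^2$ is nonpositive, because $\|P\|\le1$. Also
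$|\xi'-Y|^2\ge\frac12|\xi'-\xi|^2-\theta^2|\xi-\xi_*|^2$.
So the first integral is at most $-\frac12\cE+CJI$, where $\cE$ is taken with the truncated kernel.

Let $G'=g(v')g(w')$. Exchanging pre- and post-collisional variables turns the last term into $\iiint b\,\partial_r\varphi\,(G-G')(\xi'\cdot\sigma-\xi\cdot\omega)$. Factor $G-G'$ as a difference of squares and use the same symmetry. The term is then at most
\[
6\iiint b\,\frac\varphi{|z|}\big|\sqrt G-\sqrt{G'}\big|\sqrt G\,\big(|\xi'-\xi|+\theta|\xi|\big)\le\tfrac14\cE+CJI+C\iiint b\,\frac\varphi{|z|^2}\big(\sqrt G-\sqrt{G'}\big)^2.
\]
Since $\int\theta^2\beta<\infty$, we have $\iint b\,[\psi(\sigma)-\psi(\omega)]^2\ls\int_{\Sp^2}|\nabla\psi|^2$. Apply this to $\sqrt G$ as a function of $\omega$. The last integral is then $O(\iint\varphi G|\xi-\xi_*|^2)=O(JI)$.
\end{proof}

\begin{lemma}\label{fish2}
Suppose that $\int\<v\>^kg\le K$, and that $\int\operatorname{dist}(w,\Delta)^2g(w)\d w\ge K^{-1}$ for every line $\Delta$. Then $I(g)^{1+s}\le C_K(1+\cE(g))$.
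\end{lemma}

\begin{proof}
Use the coordinates \eqref{Carl}, now with $z=x-w$, so that $|z|\sim|v-w|$. For $0<\eta\le1$ put
\[
\tau=\big(\eta\<z\>^{\gamma-2}\big)^{1/\nu},\qquad\ell=\tau|z|.
\]
Let $\pi$ be the projection onto $z^\perp$. Let $\psi$ be a cutoff on $z^\perp$, equal to $1$ on $B_{\ell/2}$ and supported in $B_\ell$, with $|\nabla\psi|\ls1/\ell$. Evaluate $g$ and $\xi$ at $v=x+h$, and note that $\xi'=\xi(x)$ does not depend on $h$. We have
\[
|\pi\xi|^2\le|\xi-\xi'|^2+2\,\pi\xi\cdot\xi'-|\pi\xi'|^2.
\]
Multiply by $\psi^2g$, and integrate the middle term by parts in $h$, using $g\,\pi\xi=\nabla_hg$. Young's inequality then gives
\[
\int\psi^2g|\pi\xi|^2\d h\le\int\psi^2g|\xi-\xi'|^2\d h+C\ell^{-2}\int_{|h|\le\ell}g\d h.
\]
Multiply this by $\tau^{-2}g(w)$ and integrate in $x$ and $w$. For $|h|\le\ell$ we have $\tau^{-2}\ls\eta|z|^\gamma K_z(h)$, so the first term on the right is $O(\eta\cE)$. Since $\d h\d x\sim|z|^2\d\sigma\d v$, the second is $O(\iint\tau^{-2}G)=O(\eta^{-1/s}K^2)$.

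The left side controls $\iiint_{\theta\le c\tau}\tau^{-2}G\,|(v'-w)\wedge\xi|^2$, where $\tau$ may be evaluated at $v-w$. The azimuthal mean of $v'-w$ is $\cos^2(\theta/2)(v-w)$. By Jensen's inequality, the left side is therefore at least
\[
c\iint G\,|(v-w)\wedge\xi|^2\ge cK^{-1}I(g).
\]
Thus $I(g)\le C_K(\eta\cE+\eta^{-1/s})$. Take $\eta=(1+\cE)^{-s/(1+s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $f^n$ be the global solutions of Proposition~\ref{ISV} with the data $f_0^n$ of Section~\ref{s:local}. They are admissible, so on $[0,T]$ they are the approximations used there. In particular $J(f^n_t)\le C/t$. Constants may now depend on $f_0$, but not on $n$ unless indicated.

By Lemma~\ref{moments}, the $k$-th moments are bounded on $[0,T]$. The infimum over lines of the mean square distance is positive for $f_0$, and it is continuous in $W_2$. By Lemma~\ref{modulus}, we may decrease $T$ so that it stays bounded below for $f^n_t$, for $t\le T$ and large $n$.

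\textbf{Step 1: production of Fisher information.} Fix $n$ and a compact time interval in $(0,T]$. Put $m=\<v\>^{-l}$ and $g=f^n+\delta m$, with $\delta>0$ small. Both lemmas apply to $g$, and
\[
\frac{\d}{\d t}I(g)=\int\Psi\,Q(g,g)-\delta\int\Psi\,\mathcal R,\qquad\mathcal R=Q(m,f^n)+Q(f^n,m)+\delta Q(m,m).
\]
We check that the last term vanishes as $\delta\to0$. Suppose $|g_1|\le m$ and $|\nabla^jg_2|\le m$ for $j\le2$. By \eqref{Carl} and the cancellation lemma,
\[
|Q(g_1,g_2)(x)|\ls\int m(w)\Big[|x-w|^\gamma m(x)+|x-w|^{-\kappa}\sup_{h\perp x-w}m(x+h)\Big]\d w\ls\<x\>^{3-l}.
\]
The last step holds because $h\perp x-w$ implies $|x+h|^2+|w|^2\ge|x|^2$. Since $Q$ commutes with translations, $|\mathcal R|+|\nabla\mathcal R|\le C_n\<v\>^{3-l}$, which is integrable.

As a nonnegative Schwartz function, $f^n$ satisfies $|\nabla f^n|^2\le C_nf^nm$. Hence $\delta|\xi|^2\le C_n(\delta mf^n/g^2+\delta)$, which is bounded and tends to $0$ pointwise. By dominated convergence,
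\[
\delta\int\Psi\,\mathcal R=\delta\int\big(2\xi\cdot\nabla\mathcal R-|\xi|^2\mathcal R\big)\to0\quad\text{in }L^1_t.
\]
Likewise $|\nabla g|^2/g\le C_nm$. So $I(g)\to I(f^n)$, and $I(f^n_t)$ is continuous in $t$.

Lemmas~\ref{fish1} and~\ref{fish2} now show that $I=I(f^n_t)$ satisfies, in integrated form,
\[
I'\le-cI^{1+s}+CI/t+C\qquad(0<t\le T).
\]
For large $K$ and any $\tau>0$, the function $K(t-\tau)^{-1/s}$ is a strict supersolution on $(\tau,T]$. Comparison gives $I(f_t^n)\le Kt^{-1/s}$ on $(0,T]$. By monotonicity, $I(f^n_t)\le KT^{-1/s}$ for all $t\ge T$.

\textbf{Step 2: continuation.} For $t\ge T$, Sobolev's inequality gives $\|f^n_t\|_{L^3}\ls I(f^n_t)\le C$. Hence $f^n_t(B_r(x))\le Cr^2$, and Lemma~\ref{moments} bounds the $k$-th moment on any interval $[T,T_1]$. On that interval,
\[
f^n_t(B_r(x))\le C_{T_1}\min(r^2,\<x\>^{-k})\le C_{T_1}r^{2(1-\kappa/k)}\<x\>^{-\kappa}\qquad(r\le1).
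\]
We have $2(1-\kappa/k)>\kappa$, because $\kappa\le1$ and $k>2$. By \eqref{lower}, $\Theta(f^n_t,r_1)\le\eps_0$ on $[T,T_1]$ for some $r_1$ independent of $n$.

Apply part (ii) on finitely many consecutive intervals of fixed length. It shows that $f^n$ converges uniformly on $[0,T_1]$. As in Section~\ref{s:local}, the limit is an admissible weak solution. The bound on $I$ passes to the limit by lower semicontinuity. Since $T_1$ is arbitrary, the proof is complete.
\end{proof}

\section{Appendix}

We have $\gamma+2>\gamma/3$, so Jensen's inequality gives, for $f\in\cP_2$ and $\rho\le1$,
\begin{equation}\label{near}
\sup_v\int_{|v-w|\le\rho}|v-w|^{\gamma+2}f(\d w)\le\rho^{2+2\gamma/3}J(f)^{1/3}.
\end{equation}

\begin{lemma}\label{moments}
Let $f$ be a weak solution, $k>2$, and $S(t)=\sup_v\int_{|v-w|\le1}|v-w|^{\gamma+2}f_t(\d w)$. Then
\[
\int\<v\>^k\d f_t\le\exp\Big(C_k\int_0^t(1+S)\Big)\int\<v\>^k\d f_0.
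\]
Moreover $S\le J(f_t)^{1/3}$ and $S\ls\|f_t\|_{L^3}$.
\end{lemma}

\begin{proof}
The function $\psi_n=[\<v\>^2/(1+|v|^2/n)]^{k/2-1}$ is bounded and nondecreasing in $|v|$, and $\psi_n(3v)\le C_k\psi_n(v)$. The test function $\phi_n=\<v\>^2\psi_n$ satisfies $|\nabla^2\phi_n|\le C_k\psi_n$. By \eqref{Aphi},
\[
|\cA\phi_n|\le C_k\big(1+|v-w|^{\gamma+2}\mathbf 1_{|v-w|\le1}\big)\big(\phi_n(v)+\phi_n(w)\big).
\]
Apply Gr\"onwall's lemma and let $n\to\infty$. The bounds on $S$ follow from \eqref{near} and H\"older's inequality.
\end{proof}

\begin{lemma}\label{modulus}
If a weak solution satisfies $J(f_t)\le K/t$ on $(0,T]$, with $T\le1$, then $W_2(f_t,f_0)\le Ct^{1/3}$. The constant depends also on $K$ and the energy.
\end{lemma}

\begin{proof}
We use the comparison of $W_2$ with Zolotarev's second-order distance (see \cite{BB}), and include a short proof. An optimal coupling of $f_0$ and $f_t$ is concentrated on $\{y\in\partial\varphi(x)\}$ for a convex function $\varphi$. The Moreau envelope $e(p)=\min_x[\varphi(x)+\frac12|p-x|^2]$ satisfies $0\le\nabla^2e\le{\rm Id}$, and $\nabla e(x+y)=y$ on that set. So $\phi(z)=e(2z)-|z|^2$ has $\|\nabla^2\phi\|\le2$ and $\nabla\phi(\frac{x+y}2)=y-x$. Taylor's formula at the midpoint gives $\phi(y)-\phi(x)\ge\frac12|x-y|^2$.

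Test the equation with mollifications of $\phi$. By \eqref{Aphi} and \eqref{near},
\[
W_2(f_t,f_0)^2\le2\int\phi\d(f_t-f_0)\le C\int_0^t\big(1+J(f_\tau)^{1/3}\big)\d\tau\le Ct^{2/3}.\qedhere
\]
\end{proof}

\end{document}
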